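\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\jj}{\mathsf j}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Spectral convergence of locally linear embedding on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be the locally linear embedding (LLE) matrix built with bandwidth $\epsilon$ from $n$ random points on a compact $d$-dimensional manifold with boundary. We prove that, in every dimension, the eigenvalues and eigenvectors of $2(d+2)\epsilon^{-2}(I-W)$ converge to those of the Laplace--Beltrami operator with a {\em second order boundary condition of Wentzell type}. The rate is $\epsilon+\sqrt{\log n/(n\epsilon^d)}$, and we only need $\epsilon\to0$ and $n\epsilon^d/\log^3n\to\infty$. We also prove that the clipped LLE matrix of Wu and Wu recovers the Dirichlet spectrum, and we reduce the stochastic error in their pointwise theorem by a factor of $\epsilon$.
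\end{abstract}

\maketitle

\section{Introduction}

Locally linear embedding (LLE) \cite{RS} is one of the oldest spectral methods of unsupervised learning. It writes each data point as an affine combination of its neighbors and collects the coefficients in a matrix $W$. For graph Laplacians, spectral convergence under the manifold model is well understood \cite{LBB,GGHS}, also in the presence of a boundary \cite{SW,PH}. Those arguments do not cover $W$, which is not symmetric, has a data-dependent kernel, and has negative entries near the boundary.

The asymptotic theory of $W$ is due to Wu and Wu \cite{WW18,WW23}. The main theorem of \cite{WW23} says that if $n\epsilon^{d+2}/\log n\to\infty$, then for a fixed $f\in C^3(M)$, with high probability,
\begin{equation}\label{old}
[(W-I)f](x_i)=\epsilon^2\mathcal D_\epsilon f(x_i)+O(\epsilon^3)+O\Big(\frac{\sqrt{\log n}}{n^{1/2}\epsilon^{d/2-1}}\Big),
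\end{equation}
where $\mathcal D_\epsilon$ is a differential operator that changes type near the boundary. They leave spectral convergence open, even without boundary, and they propose that deleting the hyperbolic region should recover the Dirichlet Laplacian. Spectral convergence is listed as a future direction again in \cite{KW}. Lyons \cite{Lyons} analyzed the eigenvalue problem of $\mathcal D_\epsilon$ on the interval and the disc, and compared it numerically with $W$; his theorems concern the differential operator rather than the matrix. Ting and Jordan \cite{TJ} argued from the boundary bias that LLE-type methods carry a condition of the form $\partial_\nu^2f=\mathrm{const}\cdot\Delta f$, without treating the convergence of the random matrices.

In this paper we pass from pointwise to spectral convergence. First, we improve the last term of \eqref{old} by a factor of $\epsilon$ and extend the range to $n\epsilon^d/\log n\to\infty$ (Theorem \ref{thm:point}). Second, we prove that the boundary layer of LLE is nondegenerate in every dimension and at every tangential frequency (Proposition \ref{prop:layer}). Third, we prove spectral convergence of $W$, with a rate, and identify the boundary condition (Theorem \ref{thm:main}). This is our main result, and to our knowledge it is new even for closed manifolds. Fourth, we prove that the clipped LLE matrix converges spectrally to the Dirichlet Laplacian (Theorem \ref{thm:clip}).

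Section \ref{sec:review} recalls the algorithm and Section \ref{sec:prelim} sets up the model. The results on $W$ are in Section \ref{sec:main}, and those on the clipped matrix are in Section \ref{sec:clip}. Section \ref{sec:disc} lists what remains open. The proofs are in the Appendices.

\section{Review of locally linear embedding}\label{sec:review}

Let $\cX=\{x_1,\dots,x_n\}\subset\R^p$ and $\mathcal N_i=\{j\ne i:|x_j-x_i|<\epsilon\}$. Let $G_i$ be the matrix with columns $x_j-x_i$, $j\in\mathcal N_i$. Given a regularizer $c>0$, the $i$-th row of the {\em LLE matrix} $W$ is supported on $\mathcal N_i$, sums to one, and is proportional to $(G_i^\top G_i+cI)^{-1}\mathbf 1$. With the {\em augmented vector} $T_i=(G_iG_i^\top+cI)^{-1}G_i\mathbf 1$ of \cite{WW18}, we have
\begin{equation}\label{weights}
W_{ij}=\frac{w_{ij}}{\sum_{l\in\mathcal N_i}w_{il}},\qquad w_{ij}=1-T_i\cdot(x_j-x_i),\qquad \sum_{j\in\mathcal N_i}w_{ij}(x_j-x_i)=cT_i .
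\end{equation}
The last identity holds for every sample, and it is the source of the improved variance. A cancellation of the same kind is familiar in local linear regression \cite{CW}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Main assumptions}
We work in the model of \cite{WW23}.

\begin{Assumption}
$M\subset\R^p$ is a compact, connected, smooth $d$-dimensional submanifold with smooth, possibly empty, boundary. The points $x_i$ are i.i.d.\ with a positive density $P\in C^2(M)$. The regularizer is $c=n\epsilon^{d+3}$, and $\epsilon=\epsilon(n)\to0$.
\end{Assumption}

Throughout, $\|\cdot\|$ is the sup norm, $C$ and $c_0$ are positive constants independent of $n$, and functions on $M$ are identified with their restrictions to $\cX$. Put
\[
\delta=\sqrt{\frac{\log n}{n\epsilon^d}},\qquad \varrho=\epsilon+\delta,\qquad L_n=\frac{2(d+2)}{\epsilon^2}(I-W).
\]
Write $t(x)=\dist(x,\partial M)/\epsilon$ and $t_i=t(x_i)$. In a fixed collar of $\partial M$, let $\nu=-\nabla\dist(\cdot,\partial M)$ be the outward normal, $H=\operatorname{div}\nu$, and $f_{\nu\nu}=\nabla^2f(\nu,\nu)$. The Laplacian of $\partial M$ is $\Delta_\partial$, which is zero if $d=1$.

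\subsection{The LLE kernel on a half-space}
Let $B^d$ be the unit ball, and let $k(z)=k(0)(1-z^2)^{(d-1)/2}\mathbf 1_{|z|<1}$ be the density of one coordinate of a uniform point of $B^d$. Define
\[
k_1(t)=\int_t^\infty zk(z)\,dz=\frac{(1-t^2)k(t)}{d+1},\qquad k_2(t)=\int_{-\infty}^tk_1,\qquad k_3(t)=\int_{-\infty}^tk_2=tk_2+\frac{(1-t^2)k_1}{d+3}.
\]
For $s,t\ge0$ put
\[
\vartheta=\frac{k_1}{k_2},\qquad\vartheta_0=\vartheta(0),\qquad K(t,s)=k(s-t)\big(1-\vartheta(t)s\big),\qquad\Lambda(t)=\int_0^\infty K(t,s)\,ds .
\]
Let $q(t)=\int_{-t}^\infty z^2k=k_2-tk_1$. Then $\Lambda=(q\int_{-t}^\infty k-k_1^2)/k_2$, which is positive by the Cauchy--Schwarz inequality. For $t\geq1$ we have $\vartheta=0$ and $\Lambda=1$. On $\HH=\{(x',t)\in\R^{d-1}\times[0,\infty)\}$, the model for $W$ is
\[
\cW u(x',t)=\frac1{|B^d|\Lambda(t)}\int_{\HH\cap((x',t)+B^d)}\big(1-\vartheta(t)s\big)u(y',s)\,dy'ds .
\]
Let $\jj_m(x)=\mathbb E\cos(xY_1)$ with $Y$ uniform on $B^m$. On functions $e^{i\xi\cdot x'}u(t)$, the operator $\cW$ acts through the half-line operator $\cW_\xi$ with kernel $K_\xi(t,s)/\Lambda(t)$, where $K_0=K$ and
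\[
K_\xi(t,s)=\jj_{d-1}\big(|\xi|\sqrt{1-(s-t)^2}\big)K(t,s).
\]
Only $\xi=0$ occurs when $d=1$. We need two profiles, both supported in $[0,1]$:
\[
\omega_0=\frac{2(d+2)}{|B^d|}\frac{\vartheta}{\Lambda},\qquad\omega_1=\frac{\vartheta k_3}{\Lambda}.
\]
Two integrations by parts give, for $E\in C^1[-1,1]$ and $0\le t\le1$,
\begin{equation}\label{parts}
\int_{-1}^t(k_1E)'(z)\big(1-\vartheta(t)(t-z)\big)\,dz=\vartheta(t)\int_{-1}^tE'k_2 .
\end{equation}
Taking $E=1$ and $E=z$, we see that $\cW_0$ fixes affine functions and that
\begin{equation}\label{m2}
m_2(t):=\frac1{\Lambda(t)}\int_0^\infty K(t,s)(s-t)^2ds=\frac{1-(d+1)\omega_1(t)}{d+2}.
\end{equation}
In this notation the operator of \cite{WW23} is
\begin{equation}\label{Deps}
2(d+2)\mathcal D_\epsilon f=\Delta f-\omega_1(t)\big[(d+2)f_{\nu\nu}-\Delta f\big]-\omega_0(t)\frac{\partial_\nu f}{P}.
\end{equation}
Its hyperbolic part, the {\em wave region}, is the set where $m_2(t(x))<0$.

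\section{Asymptotic analysis of LLE}\label{sec:main}

The analysis has three steps.

\smallskip
Step 1: We sharpen the pointwise convergence of $W$.

\smallskip
Step 2: We show that the half-space operator has no spurious modes, and we extract the boundary condition from it.

\smallskip
Step 3: We invert $L_n-z$ in the sup norm and deduce spectral convergence. The rough part of the data is handled by Step 2, and the remaining part by Step 1 and the limiting boundary value problem.

\subsection{Pointwise convergence}

\begin{theorem}\label{thm:point}
Suppose $n\epsilon^d/\log n\to\infty$. For $n$ large, with probability at least $1-n^{-2}$, we have for all $\alpha\in(0,1]$ and all $f\in C^{2,\alpha}(M)$ simultaneously
\[
\max_i\big|[(W-I)f](x_i)-\epsilon^2\mathcal D_\epsilon f(x_i)\big|\le C\epsilon^2\big(\varrho\|f\|_{C^2}+\epsilon^\alpha\|f\|_{C^{2,\alpha}}\big).
\]
In particular, for $f\in C^3(M)$ the error is $O(\epsilon^3)+O\big(\sqrt{\log n}/(n^{1/2}\epsilon^{d/2-2})\big)$.
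\end{theorem}

The proof is in Appendix \ref{app:sample}. After division by $\epsilon^2$ and optimization in $\epsilon$, the error is $(\log n/n)^{1/(d+2)}$, whereas \eqref{old} gives $(\log n/n)^{1/(d+4)}$.

\subsection{The boundary layer and the boundary condition}

The first part of the next result is the analogue for LLE of the Lopatinskii condition, or of the normal mode condition for difference schemes \cite{GKS}.

\begin{proposition}\label{prop:layer}
The following hold for every $d\geq1$.
\begin{enumerate}
\item For every $\xi\ne0$, the operator $I-\cW_\xi$ is invertible on $L^\infty(0,\infty)$.
\item For every bounded $g$ supported in $[0,1]$, there is a unique number $\mathfrak m(g)$ such that
\[
(I-\cW_0)\chi=g-\mathfrak m(g)\,\omega_1
\]
has a bounded solution. Both $\mathfrak m(g)$ and a solution $\chi$ are given by bounded linear maps of $g$.
\item The constant $\gamma_d:=\mathfrak m(\omega_0)$, which depends only on $d$, is positive.
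\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:layer}. Comparing part (2) with \eqref{Deps} shows which functions can be corrected inside the layer.

\begin{definition}
Let $\mathcal A$ be the operator $-\Delta$ on the H\"older space $C^{1/2}(M)$, with domain the set of $U\in C^{2,1/2}(M)$ such that
\begin{equation}\label{BC}
\mathcal BU:=(d+2)U_{\nu\nu}-\Delta U+\frac{\gamma_d}{P}\,\partial_\nu U=0\quad\text{on }\partial M .
\end{equation}
\end{definition}

Since $\Delta U=U_{\nu\nu}+\Delta_\partial U+H\partial_\nu U$ on $\partial M$, condition \eqref{BC} is the Wentzell condition \cite{V}
\begin{equation}\label{Wentzell}
-\Delta U=-\frac{d+2}{d+1}\Delta_\partial U+\beta\,\partial_\nu U\quad\text{on }\partial M,\qquad \beta=\frac{\gamma_d/P-(d+2)H}{d+1}.
\end{equation}
The resolvent of $\mathcal A$ is compact (Lemma \ref{lem:elliptic}), so its spectrum is discrete. The coefficient $\beta$ may change sign, and we do not assume that $\mathcal A$ is self-adjoint.

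\subsection{Spectral convergence and the main result}

\begin{definition}\label{def:conv}
Let $A_n$ be a random matrix acting on functions on a subset of $\cX$, and let $A$ have compact resolvent. We say that $A_n$ {\em converges spectrally to $A$ at rate $\varrho$} if the following holds for every disc in $\mathbb C$ whose boundary avoids the spectrum of $A$. Let $\mathcal E$ and $\mathcal E_n$ be the sums of the generalized eigenspaces of $A$ and $A_n$ for the eigenvalues in the disc. Then for $n$ large, with probability at least $1-n^{-2}$, there is a linear isomorphism $S_n:\mathcal E\to\mathcal E_n$ such that
\[
\|S_nU-U\|\le C\varrho\|U\|\quad(U\in\mathcal E),\qquad\big\|S_n^{-1}A_nS_n-A|_{\mathcal E}\big\|\le C\varrho .
\]
\end{definition}

Thus multiplicities are preserved, and no spurious eigenvalue appears in a bounded set. A semisimple eigenvalue is approximated within $O(\varrho)$, and so is its eigenspace, uniformly up to the boundary. An eigenvalue whose largest Jordan block has size $l$ is approximated within $O(\varrho^{1/l})$.

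\begin{theorem}[Main result]\label{thm:main}
Let $d\ge1$ and suppose $n\epsilon^d/\log^3n\to\infty$. Then $2(d+2)\epsilon^{-2}(I-W)$ converges spectrally to $\mathcal A$ at rate $\epsilon+\sqrt{\log n/(n\epsilon^d)}$. If $\partial M=\emptyset$, the limit is $-\Delta$.
\end{theorem}

The proof is in Appendices \ref{app:reg} and \ref{app:spec}. The density disappears from the interior equation, but it survives in the boundary condition, because $\gamma_d>0$.

\begin{remark}
On the unit disc with uniform density, $\beta$ is constant. Separation of variables gives the eigenfunctions $J_l(\sqrt\lambda\,r)e^{il\theta}$, where
\[
\big(\lambda-\tfrac43l^2\big)J_l(\sqrt\lambda)=\beta\sqrt\lambda\,J_l'(\sqrt\lambda).
\]
The two factors on the left correspond to Dirichlet modes and to modes of the boundary circle, and $\beta$ couples them. This is consistent with the Dirichlet-like, ``rim'' and mixed eigenvectors observed in \cite{WW23}.
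\end{remark}

\section{The clipped LLE matrix}\label{sec:clip}

The clipped LLE matrix of \cite{WW23} is obtained from $W$ by deleting the rows and columns of the points in the wave region. The exact location of the cut turns out to be unimportant. Put $\tau_0=1/(3\vartheta_0)$, fix $\tau_1\ge1$, and let $\cX_r$ be any set, possibly depending on the data, with
\begin{equation}\label{clipset}
\{x_i:t_i>\tau_1\}\subset\cX_r\subset\{x_i:t_i\ge\tau_0\}.
\end{equation}
Let $W_r$ be the principal submatrix of $W$ indexed by $\cX_r$.

\begin{theorem}\label{thm:clip}
Suppose $\partial M\neq\emptyset$ and $n\epsilon^d/\log^3n\to\infty$. Then $2(d+2)\epsilon^{-2}(I-W_r)$ converges spectrally to the Dirichlet Laplacian $-\Delta$ at rate $\varrho$. Deleting exactly the wave region gives a set satisfying \eqref{clipset}.
\end{theorem}

The proof is in Appendix \ref{app:clip}.

\section{Discussion and conclusion}\label{sec:disc}

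We have identified the spectral limits of the LLE matrix and of its clipped version. Several questions remain.

First, the spectral theorems need $n\epsilon^d\gg\log^3n$, while the neighborhood graph is connected once $n\epsilon^d\gg\log n$. The extra logarithms come from the failure of $C^2$ estimates for bounded data.

Second, Theorem \ref{thm:main} describes the eigenvalues of $W$ within $O(\epsilon^2)$ of $1$. It says nothing about the rest of the spectrum, and in particular it does not show that these eigenvalues have the largest real parts.

Third, we have no closed formula for $\gamma_d$. It is defined by a nonlocal equation, and we do not claim that the eigenvalues of $\mathcal D_\epsilon$ studied in \cite{Lyons} have the same limit as those of the matrix.

Fourth, we do not treat the nearest neighbor scheme with a fixed number of neighbors, or the matrix $(I-W)^\top(I-W)$ used in \cite{RS}.

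\appendix

\section{Analysis of the half-space kernel}\label{app:layer}

The kernel $K_\xi$ changes sign, so there is no maximum principle. We restore one by subtracting a rank one minorant, as in the minorization method for Markov chains \cite{N}. The minorant is chosen with its range inside the range of $I-\cW_\xi$, so that the subtraction loses no information.

\subsection{Numerical constants}
Since $k_2(0)=1/(2(d+2))$, we have $\vartheta_0=2(d+2)k(0)/(d+1)$. As a function of $d$, this satisfies $\vartheta_0(1)=3/2$, $\vartheta_0(d+2)/\vartheta_0(d)=(d+4)/(d+3)$, and $\vartheta_0^2/d\to2/\pi$. So when $d$ increases by $2$, the increment of $\vartheta_0^2/(d+b)$ has the sign of $(2b-5)d+7b-18$. This is negative for $b=5/2$ and nonnegative for $b=23/9$. Hence
\begin{equation}\label{theta}
\tfrac2\pi\big(d+\tfrac52\big)\le\vartheta_0^2\le\tfrac2\pi\big(d+\tfrac{23}9\big).
\end{equation}
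Together with $\vartheta_0(1)=3/2$, this gives
\begin{equation}\label{theta2}
\mu:=\frac{\vartheta_0^2}{d+3}\ge\frac9{16},\qquad\vartheta_0^2-1\ge0.6(d+1),\qquad\vartheta_0^2\le d+1\ \text{ if }d\ge2 .
\end{equation}
Let $\mathsf u=k(0)/\vartheta_0$. We have $\Lambda(0)/\mathsf u=(d+2-\vartheta_0^2)/(d+1)\ge1-2/\pi$, and the positive part of $K(0,\cdot)$ has mass at most $\mathsf u/2$. Therefore
\begin{equation}\label{mass}
\Lambda(0)>0.363\,\mathsf u,\qquad\int K(0,s)_-\,ds<0.137\,\mathsf u .
\end{equation}

\subsection{A minorant}
Let $\zeta(S)=\min(2S,\frac25,1-S)_+$ for $S\geq0$. Its integral is $0.28$.

\begin{lemma}\label{lem:minor}
For $0\le t<1$ and $0\le s\le1/\vartheta_0$,
\[
K(t,s)\ge\Big(1+\frac{t^2}2\Big)\frac{\vartheta(t)k_3(t)}{\vartheta_0k_3(0)}\,k(s)\,\zeta(\vartheta_0s).
\]
\end{lemma}

\begin{proof}
Put $S=\vartheta_0s$, $\tau=(d+3)t/\vartheta_0$, $v=3\tau/8$ and $\Theta=\vartheta_0/\vartheta(t)$. The formula for $k_3$ gives
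\[
\frac{\vartheta(t)k_3(t)}{\vartheta_0k_3(0)}\le\frac{k_1(t)}{k_1(0)}\Big(\tau+\frac1\Theta\Big).
\]
We have $1-(s-t)^2=(1-s^2)(1-t^2)+1-(1-st)^2$ and $(1-s^2)(1-t^2)\le(1-st)^2$. Hence
\begin{equation}\label{product}
k(s-t)\ge k(s)\,\frac{k_1(t)}{k_1(0)}\,\frac{(1-st)^{-(d-1)}}{1-t^2}.
\end{equation}
Since $(1-t^2)(1+t^2/2)\le e^{-t^2/2}$, it suffices to show that
\begin{equation}\label{goal}
e^{(d-1)st+t^2/2}\,\frac{\Theta-S}{1+\tau\Theta}\ge\zeta(S).
\end{equation}
The exponent equals $\frac{d-1}{d+3}S\tau+\frac4{d+3}\cdot\frac{\mu\tau^2}8$, so it is at least $\min(S\tau,v^2/2)$. Moreover $k_2(t)\ge k_2(0)+tk_1(t)$, so
\[
\Theta\ge\frac{k_1(0)}{k_1(t)}+\vartheta_0t\ge1+\frac{d+1}2t^2+\mu\tau\ge\Theta_v:=1+\tfrac32v+v^2 .
\]
The fraction in \eqref{goal} increases with $\Theta$.

Suppose first that $S\tau\ge v^2/2$. The function $(\Theta-S)/\min(\frac25,1-S)$ of $S\in[0,1)$ is smallest at $S=3/5$. So \eqref{goal} follows from
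\[
\big(1+\tfrac{v^2}2\big)\big(\Theta_v-\tfrac35\big)-\tfrac25\big(1+\tfrac83v\Theta_v\big)=\tfrac v{60}\big(26-24v-19v^2+30v^3\big)\ge0 .
\]
The last inequality holds because $3v\le v^3+2$ and $3v^2\le2v^3+1$.

Suppose now that $S\tau<v^2/2$. Then $v>16S/3$, so $\Theta>1+8S$ and $S/\Theta<1/8$. Apply $e^x\ge ex$ with $x=S(\tau+1/\Theta)$. The left side of \eqref{goal} is then at least
\[
Se^{1-S/\Theta}(1-S/\Theta)\ge\tfrac78e^{7/8}S\ge2S.\qedhere
\]
\end{proof}

\subsection{An explicit element of the range}
Write $\kappa=|\xi|$ and $h(t)=e^{-\kappa t}$. In this subsection $d\geq2$ and $\kappa=a\vartheta_0$ with $0<a\le1$. The normalized Bessel functions $\jj_m$ satisfy
\begin{equation}\label{bessel}
\jj_m'=-\frac{x}{m+2}\jj_{m+2},\qquad\jj_m=\jj_{m+2}+\frac x{m+2}\jj_{m+2}' .
\end{equation}
The Taylor bounds for the cosine give $1-u\le\jj_m(x)\le1-u+u^2/2$, where $u=x^2/(2(m+2))$. By \eqref{theta2},
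\begin{equation}\label{jbounds}
\jj_{d-1}(x)\ge1-\frac{a^2}2\quad(0\le x\le\kappa),\qquad\jj_{d-1}\big(\kappa\sqrt{1-s^2}\big)\le1-\frac{a^2}4\quad\Big(0\le s\le\frac1{\vartheta_0}\Big).
\end{equation}
For the second bound, note that $0.3a^2\le u\le1/2$. We also need
\begin{equation}\label{jdom}
|\jj_{d-1}(y)|\le\jj_{d-1}(x)\qquad(0\le x\le\vartheta_0,\ y\ge x).
\end{equation}
Indeed, $\jj=\jj_{d-1}$ solves $\jj''+d\,\jj'/x+\jj=0$, so $\jj^2+\jj'^2$ is nonincreasing. Also $\jj$ decreases up to its first positive critical point, where $\jj=-\jj''\le0$. Finally $\jj>-1/4$, since $\jj$ is an average of dilates of $\sin x/x$. Thus $|\jj|\le1/4$ beyond that critical point, while $\jj\ge1/2$ on $[0,\vartheta_0]$.

\begin{lemma}\label{lem:range}
We have $\Lambda\cdot(I-\cW_\xi)h=\vartheta hZ$, where $Z$ is continuous, $Z(0)>0$, and
\[
1\le\frac{Z(t)}{Z(0)}\le\Big(1+\frac{t^2}2\Big)e^{\kappa t}\frac{k_3(t)}{k_3(0)}\qquad(0\le t\le1).
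\]
\end{lemma}

\begin{proof}
Let $F_m(r,z)=e^{rz}\jj_m(r\sqrt{1-z^2})$. By \eqref{bessel},
\[
\partial_z(k_1F_{d+1})=-k\,\partial_rF_{d-1},\qquad\partial_zF_{d+1}=rF_{d+3}+\frac{r^2}{d+3}\partial_rF_{d+3}.
\]
Put $E(z)=\int_0^\kappa F_{d+1}(r,z)\,dr$. Then $(k_1E)'=k\,(1-F_{d-1}(\kappa,\cdot))$ and
\[
E'(z)=\frac{\kappa^2}{d+3}F_{d+3}(\kappa,z)+\frac{d+1}{d+3}\int_0^\kappa rF_{d+3}(r,z)\,dr .
\]
The first formula and \eqref{parts}, with $z=t-s$, give the identity with $Z(t)=\int_{-1}^tE'k_2$. For $t\ge1$ both sides vanish.

By the second formula, it suffices to prove the bounds for $Z_r(t)=\int_{-1}^tF_{d+3}(r,z)k_2(z)\,dz$ with $0\le r\le\kappa$. Since $r^2/(2(d+5))\le1/3$, formula \eqref{bessel} gives
\[
\tfrac23\le\jj_{d+3}(r)\le\jj_{d+3}\big(r\sqrt{1-z^2}\big)\le\jj_{d+3}(r)+\tfrac{z^2}3\le\big(1+\tfrac{z^2}2\big)\jj_{d+3}(r).
\]
So $Z_r$ is positive and increasing on $[0,1]$. Splitting the integral at $z=0$, we get
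\[
\frac{Z_r(t)}{Z_r(0)}\le\Big(1+\frac{t^2}2\Big)\frac{\int_{-1}^te^{rz}k_2(z)\,dz}{\int_{-1}^0e^{rz}k_2(z)\,dz}=\Big(1+\frac{t^2}2\Big)e^{rt}\,\frac{\int_0^\infty e^{-ry}k_2(t-y)\,dy}{\int_0^\infty e^{-ry}k_2(-y)\,dy}.
\]
The function $k_2$ is log-concave, being the primitive of the log-concave function $k_1$. Hence $k_2(t-y)/k_2(-y)$ is nondecreasing in $y$, and the last ratio is at most its value at $r=0$. That value is $k_3(t)/k_3(0)$.
\end{proof}

\subsection{A maximum principle}
Now let $d\ge1$ and $0\le\kappa=a\vartheta_0\le\vartheta_0$, with $Z=0$ if $\kappa=0$. Call a function $\ell$ {\em admissible} if $\ell=(\vartheta/\vartheta_0)hY$, where $Y$ is continuous and
\[
1\le Y(t)\le(1+t^2/2)e^{\kappa t}k_3(t)/k_3(0)\qquad(0\le t\le1).
\]
For such $\ell$ define
\[
\psi(s)=\Big(1-\frac{a^2}2\Big)k(s)\zeta(\vartheta_0s),\qquad\mathcal K(t,s)=\frac{K_\xi(t,s)-\ell(t)\psi(s)}{\Lambda(t)},\qquad\cM=|\mathcal K| .
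\]

\begin{lemma}\label{lem:max}
We have $\cM h<h$ on $[0,1)$ and $\cM h=h$ on $[1,\infty)$. A bounded continuous $w$ with $|w|\le\cM|w|$ vanishes identically. If $\kappa=\vartheta_0$, the same holds with $\psi$ replaced by $0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:minor} and \eqref{jbounds}, $0\le\ell(t)\psi(s)\le K_\xi(t,s)$ wherever $\psi(s)\neq0$. So Lemma \ref{lem:range} gives
\[
\Lambda\cdot(h-\cM h)=\vartheta hZ+\ell\int\psi h-2\int K_\xi(t,s)_-\,h(s)\,ds .
\]
This vanishes for $t\ge1$. For $t<1$, divide by $\vartheta h$. The first two terms are then smallest at $t=0$. The last integral becomes
\[
\int k(z)\,\jj_{d-1}\big(\kappa\sqrt{1-z^2}\big)e^{-\kappa z}\Big(z-\frac{q(t)}{k_1(t)}\Big)_+dz,
\]
which is largest at $t=0$ because $q/k_1$ increases. So it suffices to treat $t=0$, where $\ell=1$. By \eqref{mass} and \eqref{jbounds},
\[
\frac1{\mathsf u}\int|K_\xi(0,s)-\psi(s)|h(s)\,ds\le\frac12\Big(1-\frac{a^2}4\Big)-0.28\Big(1-\frac{a^2}2\Big)+0.137e^{-a}\le0.357<\frac{\Lambda(0)}{\mathsf u}.
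\]
If $a=1$ and $\psi=0$, the same quantity is at most
\[
\tfrac34\int_0^1(1-S)e^{-S}dS+0.137e^{-1}=0.887e^{-1}<0.33 .
\]

Next let $|w|\le\cM|w|$, and put $A=\max_{[0,1]}|w|/h$. For $\eta>0$, the function $v=(|w|-Ah-\eta t)_+$ has compact support and vanishes on $[0,1]$. For $t\ge1$, the kernel $\cM(t,s)$ is an even function of $s-t$ bounded by $k(s-t)$. Hence $v\le k*v$ on $[1,\infty)$. If $v\neq0$, this fails at the largest maximizer of $v$. So $|w|\le Ah$ everywhere. If $A>0$, then $|w|\le A\cM h<Ah$ on $[0,1)$. The strict inequality then holds at $t=1$ too, since $\cM(1,\cdot)>0$ on $(0,1)$. This contradicts the definition of $A$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:layer}}
(1) The map $t\mapsto K_\xi(t,\cdot)$ is continuous into $L^1$, so $\mathbf 1_{t<1}\cW_\xi$ is compact on $L^\infty$. For $\xi\ne0$, the operator $\mathbf 1_{t\ge1}\cW_\xi$ has norm less than one. Hence $I-\cW_\xi$ is Fredholm of index zero, and it suffices to prove injectivity. Let $u=\cW_\xi u$ be bounded; it is then continuous.

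If $\kappa>\vartheta_0$, then \eqref{jdom} gives $|K_\xi|\le|K_{\xi_0}|$ with $|\xi_0|=\vartheta_0$. So $u=0$ by Lemma \ref{lem:max} with $\psi=0$.

If $0<\kappa\le\vartheta_0$, Lemma \ref{lem:range} gives $(I-\cW_\xi)h=\lambda_0\ell/\Lambda$ with $\lambda_0>0$ and $\ell$ admissible. Put $w=u-bh$ with $b=\int\psi u\big/(\lambda_0+\int\psi h)$. Then $\int\psi w=b\lambda_0$, so $w=\mathcal Kw$. Hence $w=0$, then $b=0$, and $u=0$.

(2) Let $\kappa=0$. For admissible $\ell$, the equation $(I-\cW_0)\chi=\ell/\Lambda$ has no bounded solution. Indeed, after adding a constant we could assume $\int\psi\chi=-1$. Then $\chi=\mathcal K\chi$, so $\chi=0$, a contradiction. The choice $Y=k_3/k_3(0)$ makes $\ell/\Lambda$ a positive multiple of $\omega_1$, and uniqueness of $\mathfrak m(g)$ follows.

For existence, keep this $\ell$ and let $\Phi=A-e^{-t}$. Then
\[
\Phi-\cM\Phi=A(1-\cM1)+(\cM e^{-t}-e^{-t}).
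\]
The last bracket is continuous, and it is positive for $t\ge1$ by strict convexity. Also $1-\cM1$ is continuous, nonnegative, and positive on $[0,1)$. So for $A$ large, $\Phi\geq0$ and $\Phi-\cM\Phi\ge c_0\mathbf 1_{[0,1]}$. Therefore $\chi=\sum_{N\ge0}\mathcal K^Ng$ converges absolutely at each point and $\|\chi\|\le C\|g\|$. It solves $(I-\cW_0)\chi=g-(\int\psi\chi)\,\ell/\Lambda$.

(3) For $0\le b\le1$, the function $\ell_b$ with $Y=(1-b)k_3/k_3(0)+b$ is admissible. So $\mathfrak m(\ell_b/\Lambda)$ never vanishes. It is affine in $b$ and positive at $b=0$, hence positive at $b=1$. Finally, $\ell_1/\Lambda$ is a positive multiple of $\omega_0$. \qed

\section{Sampling estimates and pointwise convergence}\label{app:sample}

From now on $\chi$ is a fixed bounded solution of $(I-\cW_0)\chi=\omega_0-\gamma_d\omega_1$.

\subsection{The good event}
Around each $x\in M$ take a chart into $\HH$, with uniform bounds, whose differential at $x$ is an isometry. In a fixed collar we use linearly normalized Fermi coordinates, so the last coordinate is the distance to $\partial M$. Elsewhere we use normal coordinates translated to a fixed positive height. Dividing by $\epsilon$ gives the {\em blown-up chart} $\mathsf Y$. On a ball of radius $R\epsilon$ about $x$,
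\[
|\mathsf Y(x')-\mathsf Y(x'')|=|x'-x''|/\epsilon+O_R(\epsilon),\qquad P\,dV=\epsilon^dP(x)(1+O_R(\epsilon))\,d\mathsf Y .
\]

For $j\in\mathcal N_i$ write $x_j-x_i=\epsilon y+\epsilon^2\mathsf n$, with $y$ tangent and $\mathsf n$ normal to $M$ at $x_i$. Both are bounded, and $y=\mathsf Y(x_j)-\mathsf Y(x_i)+O(\epsilon)$ in the chart at $x_i$. Put $\pi_i=|B^d|P(x_i)$ and $\langle F\rangle=(n\epsilon^d\pi_i)^{-1}\sum_{j\in\mathcal N_i}F$. If $\delta\to0$, there is an event $\Omega_n$ of probability at least $1-n^{-2}$ on which the following hold.

\smallskip
(G1) For every $i$ and every monomial $F$ in $y$ of degree at most $3$,
\[
\langle F\rangle=\frac1{|B^d|}\int_{|y|<1,\ y_d>-t_i}F\,dy+O(\varrho).
\]
For $x_i$ in the collar, the same holds for $F=\chi(t_j)$ and $F=y_d\chi(t_j)$, with $t_j$ replaced by $t_i+y_d$ in the integral.

\smallskip
(G2) Fix $R$. In the blown-up chart at any $x$, the measure $(n\epsilon^dP(x))^{-1}\sum_j\delta_{\mathsf Y(x_j)}$ and Lebesgue measure differ by $o(1)$ on $F\mathbf 1_D$. This is uniform over $x$, over $F$ with $\|F\|+\Lip F\le1$, and over convex $D\subset\HH$ contained in the ball of radius $R$ about $\mathsf Y(x)$.

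\smallskip
For (G1), condition on $x_i$. The expectation equals the integral up to $O(\epsilon)$. By Bernstein's inequality, the deviation is $O(\delta)$ outside probability $n^{-4}$. For (G2), put $\eta_n=\delta^{1/(d+2)}$ and take the Voronoi cells of a maximal $\eta_n\epsilon$-separated subset of $M$. There are at most $n$ cells. Outside probability $n^{-4}$, the count in a given cell has relative error $O(\delta\eta_n^{-d/2})=o(1)$. The cells meeting $\partial D$ have blown-up volume $O(\eta_n)$ in total. A union bound finishes the proof.

The rest of the paper is deterministic on $\Omega_n$. All estimates are uniform over samples in $\Omega_n$, and compactness arguments are applied to an arbitrary sequence of such samples.

\subsection{Proof of Theorem \ref{thm:point}}
Write $\epsilon T_i=\mathsf a+\mathsf b$ with $\mathsf a$ tangent and $\mathsf b$ normal. Then $w:=w_{ij}=1-\mathsf a\cdot y-\epsilon\,\mathsf b\cdot\mathsf n$, and the last identity of \eqref{weights} becomes
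\begin{equation}\label{normal}
\langle wy\rangle=\epsilon\,\mathsf a/\pi_i,\qquad\langle w\mathsf n\rangle=\mathsf b/\pi_i .
\end{equation}
This linear system for $(\mathsf a,\mathsf b)$ is an $O(\epsilon)$ perturbation of a block triangular system with diagonal blocks $\langle yy^\top\rangle$ and $\pi_i^{-1}I$. By (G1) these blocks are uniformly invertible. Evaluating all profiles at $t_i$, we obtain
\[
\mathsf b=O(1),\qquad\mathsf a=\frac{k_1}{q}e_d+O(\varrho),\qquad w=\frac{k_2}q\big(1-\vartheta\,(t_i+y_d)\big)+O(\varrho),\qquad\langle w\rangle=\frac{k_2\Lambda}q+O(\varrho).
\]
Here $e_d=-\nu$ in the collar. Therefore
\begin{equation}\label{entries}
W_{ij}=\frac1{n\epsilon^d\pi_i}\Big(\frac{1-\vartheta(t_i)t_j}{\Lambda(t_i)}+O(\varrho)\Big)\qquad(j\in\mathcal N_i),
\end{equation}
where the fraction is $1$ if $t_i\ge1$. In particular $\sum_j|W_{ij}|\le C$. From \eqref{normal},
\[
\sum_jW_{ij}\,y=\frac{\epsilon}{\pi_i}\Big(\frac\vartheta\Lambda e_d+O(\varrho)\Big).
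\]
The error here is $O(\epsilon\varrho)$ rather than $O(\varrho)$, and this is the gain over \eqref{old}.

On the slice of $B^d$ at height $y_d$, the mean of $y_l^2$ is $(1-y_d^2)/(d+1)$ for $l<d$. So (G1) and \eqref{m2} give
\[
\sum_jW_{ij}\,yy^\top=\operatorname{diag}\Big(\frac{1+\omega_1}{d+2},\dots,\frac{1+\omega_1}{d+2},\frac{1-(d+1)\omega_1}{d+2}\Big)+O(\varrho).
\]
Since $\epsilon y$ agrees with the normal coordinates of $x_j$ up to $O(\epsilon^3)$,
\[
f(x_j)-f(x_i)=\epsilon\nabla f\cdot y+\tfrac12\epsilon^2\nabla^2f(y,y)+O\big(\epsilon^{2+\alpha}\|f\|_{C^{2,\alpha}}\big).
\]
Summing against $W_{ij}$ gives \eqref{Deps} with the stated error. \qed

\section{Regularization of rough data}\label{app:reg}

We show that, modulo the range of $I-W$, a bounded vector is close to a slowly varying function. It is essential that the bound $C_0$ below does not depend on $\eta$.

\begin{lemma}\label{lem:flat}
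There is $C_0$ such that for each $\eta\in(0,1)$, every $g$ on $\HH$ with $\|g\|+\Lip g\le1$ can be written as $g=(I-\cW)v+f+e$, where
\[
\|v\|+\Lip v\le C_\eta,\qquad\|f\|\le C_0,\qquad\Lip f\le\eta,\qquad\|e\|\le\eta .
\]
\end{lemma}

\begin{proof}
{\em The normal variable.} Let $\mathfrak X=L^\infty(0,\infty)$ and $R\ge1$. We construct linear operators $V_R,F_R$ on $\mathfrak X$ such that, for $\|g\|\le1$,
\begin{equation}\label{oned}
\|V_Rg\|\le CR^2,\qquad\|F_Rg\|+R\Lip(F_Rg)\le C,\qquad\|g-(I-\cW_0)V_Rg-F_Rg\|\le C/R .
\end{equation}
Extend $g$ by zero to $\R$. Let $\phi\in C_c^\infty(\R)$ be even with integral one. Put $\phi_R=R^{-1}\phi(\cdot/R)$ and $g_1=g-\phi_R*g$. There is a compactly supported $\Psi_R$ with $\|\Psi_R\|_{L^1}\le CR^2$ and $(\Psi_R*g)''=g_1$. The function
\[
\frac1{1-\hat k(\sigma)}-1-\frac{2(d+2)}{\sigma^2}
\]
is smooth and belongs to $H^1(\R)$, so it is the Fourier transform of some $\Gamma\in L^1(\R)$. Then
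\[
v_1=g_1+\Gamma*g_1-2(d+2)\Psi_R*g
\]
satisfies $v_1-k*v_1=g_1$ and $\|v_1\|\le CR^2$.

On $[0,2]$, $v_1$ is an affine function plus a term bounded independently of $R$. Since $\cW_0$ fixes affine functions, $r=g_1-(I-\cW_0)v_1$ is supported in $[0,1]$ and satisfies $\|r\|\le C$. Proposition \ref{prop:layer}(2) gives $r=(I-\cW_0)\chi_r+\mathfrak m(r)\omega_1$. Finally, for $v_2=2R^2(1-\cos(t/R))$, Taylor's formula and \eqref{m2} give
\[
(d+1)\omega_1=(d+2)(I-\cW_0)v_2+\cos(t/R)+O(1/R).
\]
So \eqref{oned} holds with
\[
V_Rg=v_1+\chi_r+\tfrac{d+2}{d+1}\mathfrak m(r)v_2,\qquad F_Rg=\phi_R*g+\tfrac1{d+1}\mathfrak m(r)\cos(t/R).
\]

{\em The tangential variables} (for $d\ge2$). This step is a form of Wiener's lemma. View functions on $\HH$ as $\mathfrak X$-valued functions of $x'$. Then $\cW$ is convolution with a compactly supported, norm continuous, operator valued function $\mathsf A$, whose Fourier transform is $\cW_\xi$. Let $\varphi$ be a Schwartz function on $\R^{d-1}$ with $\hat\varphi\in C_c^\infty$ and $\hat\varphi=1$ near $0$. Put $\varphi_b=b^{1-d}\varphi(\cdot/b)$.

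For $b$ small, $\|\mathsf A-\varphi_b*\mathsf A\|_{L^1}<1/2$. By a Neumann series, $(I-(1-\hat\varphi(b\xi))\cW_\xi)^{-1}$ is the Fourier transform of a Dirac mass plus an integrable function. The multiplier
\[
\big(1-\hat\varphi(R^3\xi)\big)(I-\cW_\xi)^{-1}
\]
is smooth by Proposition \ref{prop:layer}(1), and it differs from the previous one by a $C_c^\infty$ function. So it is a Fourier transform of the same kind. This gives $v_3$ with $\|v_3\|\le C_R$ and $(I-\cW)v_3=g-g_0$, where $g_0=\varphi_{R^3}*g$. If $d=1$, take $v_3=0$ and $g_0=g$.

{\em Conclusion.} The function $g_0$ is bounded by $C$ and is $CR^{-3}$-Lipschitz in $x'$. Put $v=v_3+V_Rg_0(x')$ and $f=F_Rg_0(x')$. Then $\|(\cW-\cW_0)V_Rg_0\|\le CR^2R^{-3}$. Hence $g=(I-\cW)v+f+e$ with $\|f\|\le C$ and $\Lip f+\|e\|\le C/R$. The operator $\cW$ maps bounded functions to Lipschitz functions, so $v+e=\cW v+g-f$ is Lipschitz. Replace $(v,e)$ by $(v+e,\cW e)$ and take $R$ large.
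\end{proof}

\begin{lemma}\label{lem:reg}
There is $C_0$ such that for each $\eta\in(0,1)$ and all large $n$, every $g:\cX\to\R$ with $\|g\|\le1$ can be written as $g=(I-W)v+f+e$, where $f$ is defined on $M$ and
\[
\|v\|\le C_\eta,\qquad\|f\|\le C_0,\qquad\Lip f\le\eta/\epsilon,\qquad\|e\|\le\eta .
\]
\end{lemma}

\begin{proof}
The profiles $\vartheta$ and $\Lambda$ are Lipschitz. So \eqref{entries} and (G2) give
\[
|(Wg)(x_i)-(Wg)(x_l)|\le C|x_i-x_l|/\epsilon+o(1).
\]
By inf-convolution and truncation, $Wg=\tilde g+o(1)$ for a function $\tilde g$ on $M$ with $\|\tilde g\|+\epsilon\Lip\tilde g\le C$. Since $g=(I-W)g+Wg$, it suffices to decompose $\tilde g$.

Take a partition of unity $\{\varsigma_m\}$ with bounded overlap, supported in balls of radius $R\epsilon$, and with $\Lip\varsigma_m\le C/(R\epsilon)$. In the blown-up chart at the center of the $m$-th ball, extend $\tilde g$ from the doubled ball to a function $g_m$ on $\HH$ with $\|g_m\|+\Lip g_m\le C$. Lemma \ref{lem:flat} gives $g_m=(I-\cW)v_m+f_m+e_m$.

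Put $v=\sum\varsigma_mv_m$ and $f=\sum\varsigma_mf_m$. Then $\|f\|\le C$ and $\epsilon\Lip f\le C\eta+C/R$. By \eqref{entries} and (G2), $Wv_m=\cW v_m+o(1)$ at the sample points of the $m$-th ball. Commuting $W$ with $\varsigma_m$ costs $O(C_\eta/R)$. Therefore
\[
\|\tilde g-(I-W)v-f\|\le C\eta+CC_\eta/R+o(1).
\]
Choose $R$ large in terms of $\eta$, then take $n$ large, and rename $\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:spec}

\subsection{The limiting problem}
Let $C^s_*=B^s_{\infty,\infty}$ be the H\"older--Zygmund spaces. We use the standard elliptic estimates in this scale \cite{J}:
\begin{equation}\label{elliptic}
\|U\|_{C_*^s(M)}\le C\big(\|\Delta U\|_{C_*^{s-2}(M)}+\|U\|_{C^s_*(\partial M)}+\|U\|\big),\qquad\|u\|_{C^s_*(\partial M)}\le C\big(\|\Delta_\partial u\|_{C_*^{s-2}(\partial M)}+\|u\|\big).
\end{equation}
We need them, with the corresponding regularity statements, for $s=2,\frac52,\frac72$. Recall that $L^\infty\subset C^0_*$. Splitting the Littlewood--Paley series at frequency $1/\epsilon$ gives the usual inequality
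\begin{equation}\label{log}
\|U\|_{C^2}\le C\log(1/\epsilon)\|U\|_{C^2_*}+C\epsilon^{1/2}\|U\|_{C^{2,1/2}} .
\end{equation}

\begin{lemma}\label{lem:elliptic}
For some $z_0<0$, the resolvent $\cR=(\mathcal A-z_0)^{-1}$ exists and satisfies
\[
\|\cR f\|_{C^2_*}\le C\|f\|,\qquad\|\cR f\|_{C^{2,1/2}}\le C\|f\|_{C^{1/2}},\qquad\|\cR f\|_{C^{3,1/2}}\le C\|f\|_{C^{1,1/2}} .
\]
In particular, $\cR$ extends to a compact operator on $C(M)$. The same holds for the Dirichlet Laplacian with $z_0=0$.
\end{lemma}

\begin{proof}
The Dirichlet case follows from \eqref{elliptic} and the maximum principle. For $\mathcal A$, write $z_0=-\lambda$. By \eqref{Wentzell}, the equation $(\mathcal A+\lambda)U=f$ means
\begin{equation}\label{system}
(\lambda-\Delta)U=f\ \text{ in }M,\qquad\Big(\lambda-\frac{d+2}{d+1}\Delta_\partial\Big)U+\beta\partial_\nu U=f\ \text{ on }\partial M .
\end{equation}
We may take $U$ real. At a maximum point of $|U|$, one of the two equations gives $\lambda\|U\|\le\|f\|+C\|U\|_{C^1}$. For any $\eta>0$ we have $\|U\|_{C^1}\le\eta\|U\|_{C^2_*}+C_\eta\|U\|$. With \eqref{elliptic}, this gives $\|U\|_{C^2_*}\le C(\|f\|+\lambda\|U\|)$, where $C$ is independent of $\lambda\ge1$. Taking $\eta$ small and then $\lambda$ large, we get $\|U\|\le C\|f\|$. This proves injectivity and the first estimate.

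Without the term $\beta\partial_\nu U$, the left side of \eqref{system} is an isomorphism from $C^{2,1/2}(M)$ onto $C^{1/2}(M)\times C^{1/2}(\partial M)$: one solves first on $\partial M$ and then in $M$. That term is a compact perturbation, so injectivity gives existence and the second estimate. The third follows from \eqref{elliptic}, since $\beta\in C^2$.
\end{proof}

\subsection{A criterion for spectral convergence}
The next lemma is a version of collectively compact approximation \cite{Ch}, which was used for graph Laplacians in \cite{LBB}. We include the proof to obtain the rate.

\begin{lemma}\label{lem:criterion}
Let $A$ be $\mathcal A$ or the Dirichlet Laplacian, with $z_0$ and $\cR$ as in Lemma \ref{lem:elliptic}. Let $A_n$ act on functions on asymptotically dense subsets of $M$. Suppose that $\cR_n=(A_n-z_0)^{-1}$ exists for large $n$ and that:
\begin{enumerate}
\item[(a)] $\|\cR_n\|\le C$;
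\item[(b)] if $\|g_n\|\le1$, then $\|\cR_ng_n-U\|\to0$ along a subsequence, for some $U\in C(M)$;
\item[(c)] $\|\cR_nf-\cR f\|\le C\varrho\|f\|_{C^{1,1/2}}$.
\end{enumerate}
Then the conclusion of Definition \ref{def:conv} holds.
\end{lemma}

\begin{proof}
By (a) and (c), $\|\cR_nf-\cR f\|\to0$ for all $f\in C(M)$. We claim that $I-(z-z_0)\cR_n$ is uniformly invertible for $z$ on the boundary circle of the disc and $n$ large. Otherwise there are $z_n\to z$ and unit vectors $u_n$ with $u_n-(z_n-z_0)\cR_nu_n\to0$. By (b), a subsequence converges to some $U\in C(M)$ with $\|U\|=1$. Then $U=(z-z_0)\cR U$, so $z$ is an eigenvalue of $A$, a contradiction.

Thus $(A_n-z)^{-1}$ is uniformly bounded on the circle. For $U=(A-z)^{-1}f$ we have $U=\cR(f+(z-z_0)U)$. So (c) gives
\[
\|(A_n-z)^{-1}f-U\|\le C\varrho\|f\|_{C^{1,1/2}} .
\]
Let $\Pi_n$ and $\Pi$ be the Riesz projections for the disc. By contour integration, $\Pi_n$ and $A_n\Pi_n$ are uniformly bounded, and
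\[
\|\Pi_nf-\Pi f\|+\|A_n\Pi_nf-A\Pi f\|\le C\varrho\|f\|_{C^{1,1/2}} .
\]
The space $\mathcal E$ is finite dimensional. So $S_n=\Pi_n|_{\mathcal E}$ is uniformly injective, with $S_nU=U+O(\varrho)$ and $A_nS_nU=S_nAU+O(\varrho)$ for unit $U\in\mathcal E$.

It remains to show that $S_n$ is onto. If not, there are unit vectors $u_n\in\mathcal E_n$ at distance at least $1/2$ from $S_n\mathcal E$. Since $u_n=\cR_n(A_n-z_0)\Pi_nu_n$, a subsequence converges to some $U\in C(M)$ by (b). Then
\[
u_n=\Pi_nu_n=\Pi U+o(1)=S_n\Pi U+o(1),
\]
which is a contradiction.
\end{proof}

\subsection{Verification of the criterion}
For $U$ in the domain of $\mathcal A$, let $U^\sharp$ be $\partial_\nu U/P$ times a fixed smooth cutoff, which is supported in the collar and equals $1$ near $\partial M$. Define
\[
J_nU=U-\frac{\epsilon^2}{2(d+2)}\,\chi(t)\,U^\sharp .
\]
Up to the error in Theorem \ref{thm:point}, formula \eqref{Deps} gives
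\[
L_nU=-\Delta U+\omega_1\mathcal BU+(\omega_0-\gamma_d\omega_1)U^\sharp .
\]
Since $\mathcal BU=0$ on $\partial M$, we have $\omega_1\mathcal BU=O(\epsilon^\alpha\|U\|_{C^{2,\alpha}})$. By \eqref{entries} and (G1),
\[
(I-W)\big(\chi(t)U^\sharp\big)=U^\sharp(I-\cW_0)\chi+O(\varrho\|U\|_{C^2}).
\]
The definition of $\chi$ therefore yields, for $\alpha\in\{\frac12,1\}$,
\begin{equation}\label{consistency}
\|L_nJ_nU+\Delta U\|\le C\big(\varrho\|U\|_{C^2}+\epsilon^\alpha\|U\|_{C^{2,\alpha}}\big),\qquad\|J_nU-U\|\le C\epsilon^2\|U\|_{C^1}.
\end{equation}

Now let $g$ be real with $\|g\|\le1$. Write $g=(I-W)v+f+e$ by Lemma \ref{lem:reg}, and put $U=\cR f$. We have $\|f\|_{C^{1/2}}\le C+C(\eta/\epsilon)^{1/2}$. So Lemma \ref{lem:elliptic} and \eqref{log} give
\begin{equation}\label{Ubounds}
\|U\|_{C^1}\le C,\qquad\varrho\|U\|_{C^2}+\epsilon^{1/2}\|U\|_{C^{2,1/2}}\le C\varrho\log(1/\epsilon)+C\epsilon^{1/2}+C\eta^{1/2},
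\end{equation}
with $C$ independent of $\eta$. The hypothesis $n\epsilon^d/\log^3n\to\infty$ implies $\varrho\log(1/\epsilon)\to0$. Hence
\[
u=J_nU+\frac{\epsilon^2}{2(d+2)}v\qquad\text{satisfies}\qquad\|(L_n-z_0)u-g\|\le C\eta^{1/2}+o(1).
\]
Fix $\eta$ so that the right side is at most $1/2$ for large $n$. Apply the same construction to the residual, and sum the resulting geometric series. This shows that the square matrix $L_n-z_0$ is onto, hence invertible, and that
\[
\cR_ng=\tilde U+O(\epsilon^2\|g\|)\qquad\text{for some }\tilde U\text{ with }\|\tilde U\|_{C^1}\le C\|g\| .
\]
This gives (a), and (b) follows from the Arzel\`a--Ascoli theorem. For (c), apply \eqref{consistency} with $\alpha=1$ to $U=\cR f$, and use (a). Lemma \ref{lem:criterion} completes the proof. \qed

\section{Proof of Theorem \ref{thm:clip}}\label{app:clip}

\subsection{Location of the wave region}
Since $m_2>0$ for $t\geq1$, it suffices to show that $m_2<0$ on $[0,\tau_0]$. Put $y=(d+1)t^2$. Using $\int_t^1z^3k=k_1(2+y)/(d+3)$, we get
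\[
k_2\Lambda m_2=q^2-k_1^2\,\frac{2+y}{d+3}.
\]
For $t\le\tau_0$ we have $k_1(t)/k_1(0)\ge1-y/2$ and $q(t)/q(0)\le1+y/9$. Also $\mu y\le\frac{d+1}{9(d+3)}$, and $y\le\pi/18$ by \eqref{theta}. Hence
\[
\frac{k_1^2(2+y)}{(d+3)q^2}\ge\mu\,\frac{(2+y)(1-y/2)^2}{(1+y/9)^2}\ge2\mu(1-0.8y)\ge\frac{2\vartheta_0^2-0.178(d+1)}{d+3}>1,
\]
where the last step uses \eqref{theta}.

\subsection{A barrier}
By \eqref{product}, $K(t,s)\ge(\vartheta(t)/\vartheta_0)K(0,s)$ for $s\le\tau_0$. As in the proof of Lemma \ref{lem:max}, we have $\int K(t,\cdot)_-\le(\vartheta(t)/\vartheta_0)\int K(0,\cdot)_-$. By \eqref{mass},
\[
\int_{\tau_0}^\infty|K(0,s)|\,ds\le\big(\tfrac29+0.137\big)\mathsf u<\Lambda(0).
\]
Together these give
\begin{equation}\label{loss}
\Lambda(t)-\int_{\tau_0}^\infty|K(t,s)|\,ds=\int_0^{\tau_0}K(t,s)\,ds-2\int K(t,s)_-\,ds\ge c_0\vartheta(t).
\end{equation}

Let $\mathsf M$ be the entrywise absolute value of $W_r$, and let $\mathcal L=\{x_i\in\cX_r:t_i\le\tau_1+2\}$. Fix $\bar t<1$ with $\vartheta(\bar t)\le1/4$. For large $n$, the rows of $W$ with $t_i\ge\bar t$ are nonnegative by \eqref{entries}. The rows of $\mathsf M$ with $t_i\le\bar t$ have sums at most $1-c_0$, by \eqref{loss} and (G2).

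Let $\Phi_1=A-e^{-t}$ with $A$ a large constant. In rows with $t_i\le\bar t$ we have $(I-\mathsf M)\Phi_1\ge1$. In the other rows,
\[
(I-\mathsf M)\Phi_1\ge(I-W)\Phi_1=We^{-t}-e^{-t}.
\]
In the collar this is at least $c_0e^{-t_i}$, by (G2) and the strict Jensen inequality for the probability density $K(t_i,\cdot)/\Lambda(t_i)$, whose mean is $t_i$. Outside the collar it is exponentially small in $1/\epsilon$.

Let $\Phi_2\ge0$ solve $-\Delta\Phi_2=1$ with zero boundary values. Then $(I-\mathsf M)\Phi_2\ge-C\epsilon$ on $\mathcal L$. Off $\mathcal L$, Theorem \ref{thm:point} gives $(I-\mathsf M)\Phi_2\ge c_0\epsilon^2$. Altogether,
\[
(I-\mathsf M)(\Phi_1+\Phi_2)\ge c_0(\mathbf 1_{\mathcal L}+\epsilon^2).
\]
So the Neumann series of $W_r$ converges, and
\begin{equation}\label{green}
\|(I-W_r)^{-1}g\|\le C\max_{\mathcal L}|g|+C\epsilon^{-2}\max_{\cX_r\setminus\mathcal L}|g| .
\end{equation}

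\subsection{Verification of the criterion}
Let $A_n=2(d+2)\epsilon^{-2}(I-W_r)$ and $z_0=0$. Then \eqref{green} gives (a).

Let $U=\cR f$ be the Dirichlet solution. On $\mathcal L$ we have $(I-W_r)U=O(\epsilon\|U\|_{C^1})$. Off $\mathcal L$ the rows of $W_r$ and $W$ agree, and Theorem \ref{thm:point} applies. So \eqref{green} gives
\begin{equation}\label{dirichlet}
\|\cR_nf-U\|\le C\big(\varrho\|U\|_{C^2}+\epsilon^\alpha\|U\|_{C^{2,\alpha}}\big).
\end{equation}
With $\alpha=1$, this proves (c).

For (b), let $\|g\|\le1$. Extend $g$ by zero to $\cX$, and write $g=(I-W)v+f+e$ by Lemma \ref{lem:reg}. On $\cX_r$, the vector $(I-W)v$ differs from $(I-W_r)v$ by a vector supported in $\mathcal L$ of size $O(C_\eta)$. So $\cR_n(I-W)v=O(C_\eta\epsilon^2)$ by \eqref{green}. The bounds \eqref{Ubounds} also hold for the Dirichlet resolvent. With \eqref{dirichlet} for $\alpha=\frac12$, they give
\[
\|\cR_ng-\cR f\|\le C\eta^{1/2}+o(1),\qquad\|\cR f\|_{C^1}\le C .
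\]
Letting $\eta\to0$ slowly and using the Arzel\`a--Ascoli theorem gives (b). Lemma \ref{lem:criterion} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Ch} F.~Chatelin. {\em Spectral Approximation of Linear Operators}. Academic Press, 1983.

\bibitem{CW} M.-Y. Cheng and H.-T. Wu. Local linear regression on manifolds and its geometric interpretation. {\em J. Amer. Statist. Assoc.}, 108:1421--1434, 2013.

\bibitem{GGHS} N.~Garc\'ia Trillos, M.~Gerlach, M.~Hein, and D.~Slep\v cev. Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace--Beltrami operator. {\em Found. Comput. Math.}, 20:827--887, 2020.

\bibitem{GKS} B.~Gustafsson, H.-O. Kreiss, and A.~Sundstr\"om. Stability theory of difference approximations for mixed initial boundary value problems. II. {\em Math. Comp.}, 26:649--686, 1972.

\bibitem{J} J.~Johnsen. Elliptic boundary problems and the Boutet de Monvel calculus in Besov and Triebel--Lizorkin spaces. {\em Math. Scand.}, 79:25--85, 1996.

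\bibitem{KW} P.-C. Kuo and N.~Wu. Boundary detection algorithm inspired by locally linear embedding. arXiv:2406.18456, 2024.

\bibitem{LBB} U.~von Luxburg, M.~Belkin, and O.~Bousquet. Consistency of spectral clustering. {\em Ann. Statist.}, 36:555--586, 2008.

\bibitem{Lyons} A.~Lyons. Towards spectral convergence of locally linear embedding on manifolds with boundary. arXiv:2501.09572, 2025.

\bibitem{N} E.~Nummelin. {\em General Irreducible Markov Chains and Non-Negative Operators}. Cambridge University Press, 1984.

\bibitem{PH} J.~W. Peoples and J.~Harlim. Spectral convergence of symmetrized graph Laplacian on manifolds with boundary. arXiv:2110.06988, 2021.

\bibitem{RS} S.~T. Roweis and L.~K. Saul. Nonlinear dimensionality reduction by locally linear embedding. {\em Science}, 290:2323--2326, 2000.

\bibitem{SW} A.~Singer and H.-T. Wu. Spectral convergence of the connection Laplacian from random samples. {\em Inf. Inference}, 6:58--123, 2017.

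\bibitem{TJ} D.~Ting and M.~I. Jordan. On nonlinear dimensionality reduction, linear smoothing and autoencoding. arXiv:1803.02432, 2018.

\bibitem{V} A.~D. Venttsel'. On boundary conditions for multidimensional diffusion processes. {\em Theory Probab. Appl.}, 4:164--177, 1959.

\bibitem{WW18} H.-T. Wu and N.~Wu. Think globally, fit locally under the manifold setup: asymptotic analysis of locally linear embedding. {\em Ann. Statist.}, 46:3805--3837, 2018.

\bibitem{WW23} H.-T. Wu and N.~Wu. When locally linear embedding hits boundary. {\em J. Mach. Learn. Res.}, 24(69):1--80, 2023. arXiv:1811.04423.

\end{thebibliography}

\end{document}
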